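\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Cu}{\mathbb{C}_{\mathrm u}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\el}{\mathrm{e}}
\newcommand{\Adj}{\mathrm{Adj}}
\newcommand{\Op}{\mathrm{Op}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
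\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title[Cohomological property (T) and Kazhdan groups]
{Cohomological property (T) and Schreier graphs of Kazhdan groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mimura, Ozawa, Sako and Suzuki proved that three conditions on a sequence of finite Cayley graphs are equivalent: geometric property (T), cohomological property (T), and Kazhdan's property (T) for all limit groups. We determine what becomes of this theorem for arbitrary graphs of bounded degree. Such a graph has cohomological property (T) if and only if it is bi-Lipschitz equivalent to a Schreier graph of a Kazhdan group. The group can be required to contain any finitely many given permutations of finite order and bounded displacement. The equivalence with geometric property (T) extends to sequences of finite vertex-transitive graphs, and fails for general sequences of finite graphs.
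\end{abstract}

\maketitle

\section{Introduction}
Kazhdan's \emph{property} (T) entered graph theory through the construction of expanders by G.~Margulis; see the book \cite{BHV}. Expansion alone does not remember that it came from a Kazhdan group. R.~Willett and G.~Yu \cite{WY} found a coarse invariant that does, at least for box spaces. Their \emph{geometric property} (T) asks for a spectral gap of the Laplacian in the maximal uniform Roe algebra, and it holds for a box space exactly when the underlying group has property (T).

M.~Mimura, N.~Ozawa, H.~Sako and Y.~Suzuki \cite{MOSS} introduced \emph{cohomological property} (T), a coarse counterpart of the vanishing of first cohomology. Their main theorem concerns the disjoint union $X=\bigsqcup_m\Cay(G^{(m)})$ of the Cayley graphs of finite $k$-marked groups, and the \emph{Cayley boundary}, which is the closure of $\{G^{(m)}\}_m$ in the space of marked groups with the $G^{(m)}$ removed. It says that geometric property (T) for $X$, cohomological property (T) for $X$, and property (T) for every member of the Cayley boundary are equivalent. For general spaces they obtained the implications
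\[
\text{induced by a Kazhdan group}\ \Rightarrow\ \text{cohomological (T)}\ \Rightarrow\ \text{geometric (T)},
\]
and they left open whether the second one can be reversed for disjoint unions of finite spaces.

Geometric property (T) has since been characterized by sums of squares \cite{Toyota} and by Kazhdan projections \cite{Vergara}. J.~Winkel \cite{Winkel} and V.~Alekseev and S.~Drigalla \cite{AD} studied its behavior under small changes of the graphs, and L.~Guo and Q.~Wang \cite{GW} studied Banach space versions for Cayley graphs. In the results of these papers that involve a Kazhdan group, the group is part of the data, or is a limit of groups that are. In another direction, K.~Juschenko and M.~de la Salle \cite{JS} showed that the group $W(X)$ of permutations of $X$ with bounded displacement contains no infinite Kazhdan group if $X$ has uniformly subexponential growth, and gave examples where it does contain one. Related permutation groups appear in M.~Kassabov's expanders \cite{Kassabov} and in the recent proof of property (T) for the higher Brin--Thompson groups \cite{FSS}.

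Our aim is to remove from the theorem of \cite{MOSS} both the group structure and the finiteness of the graphs. No group is then given, and one has to be constructed from the metric. In what follows, a \emph{graph} has bounded degree and need not be connected. We write $G(X)$ for the subgroup of $W(X)$ generated by the elements of finite order. An action of a finitely generated group on the vertex set \emph{induces} $X$ if the identity map is a bi-Lipschitz equivalence between $X$ and the Schreier graph of the action.

\begin{theorem}\label{thm:main}
For every graph $X$, the following are equivalent.
\begin{enumerate}
\item\label{c:coh} The graph $X$ has cohomological property $\mathrm{(T)}$.
\item\label{c:ind} The graph $X$ is induced by an action of a group with property $\mathrm{(T)}$.
\item\label{c:loc} Every finite subset of $G(X)$ lies in a subgroup of $G(X)$ with property $\mathrm{(T)}$.
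\end{enumerate}
If $X=\bigsqcup_m X^{(m)}$ is a disjoint union of finite connected graphs, they are also equivalent to the next condition, in which one can take $G^{(m)}=\Sym(X^{(m)})$.
\begin{enumerate}\setcounter{enumi}{3}
\item\label{c:bdy} For some $k$, there are finite $k$-marked groups $G^{(m)}$ acting on the sets $X^{(m)}$ such that the resulting action of the free group $F_k$ induces $X$, and every member of the Cayley boundary of $\{G^{(m)}\}_m$ has property $\mathrm{(T)}$.
\end{enumerate}
\end{theorem}

Thus the first implication displayed above is always an equivalence. The group acts on the given vertex set: no vertex is added, removed or duplicated. By Theorem 6.6 and Proposition 6.8 in \cite{MOSS}, we obtain the following.

\begin{corollary}
Being induced by a Kazhdan group is a coarse invariant of graphs. The Cayley graph of a finitely generated exact group $G$ is induced by a Kazhdan group if and only if $H^1(G,\pi)=0$ for every unitary representation $\pi$ weakly contained in the regular one. For example, $\Cay(F_2\times F_2)$ is induced by a Kazhdan group.
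\end{corollary}

The equivalence with geometric property (T) does depend on symmetry, although a free action is not needed. The limit groups in the next statement are locally compact, and are defined in Section~\ref{sec:geom}. For Cayley graphs they are the limits in the space of marked groups, so that part (a) contains the main theorem of \cite{MOSS}. Part (b) answers the question mentioned above.

\begin{theorem}\label{thm:geom}
Let $X=\bigsqcup_mX^{(m)}$ be a graph whose components $X^{(m)}$ are finite.
\begin{enumerate}
\item[(a)] Suppose that groups $G^{(m)}\le\Aut(X^{(m)})$ are transitive on the vertices. Then geometric property $\mathrm{(T)}$ for $X$, cohomological property $\mathrm{(T)}$ for $X$, and property $\mathrm{(T)}$ for all limit groups of $\{G^{(m)}\}_m$ are equivalent.
\item[(b)] In general, $X$ can have geometric property $\mathrm{(T)}$ without having cohomological property $\mathrm{(T)}$, even if each $X^{(m)}$ is a Cayley graph with one extra edge.
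\end{enumerate}
\end{theorem}

Most of the paper is devoted to $(\ref{c:coh})\Rightarrow(\ref{c:loc})$. In Section~\ref{sec:fixed} we show that an action of $G(X)$ on a Hilbert space has a fixed point as soon as certain locally finite subgroups do. The main tool is the work of Caputo--Liggett--Richthammer \cite{CLR} on the interchange process. In Section~\ref{sec:T} we replace the locally finite subgroups by finite ones, using an expander code \cite{Tanner,SS} on $X$ and an angle estimate of Ershov--Jaikin-Zapirain \cite{EJ}. This step uses ultraproducts and gives no explicit Kazhdan constant. Theorem~\ref{thm:geom} is proved in Section~\ref{sec:geom}.

\section{Preliminaries}

\subsection{Cohomological and geometric property (T)}
Let $X$ be a graph with degrees at most $D$. We identify it with its vertex set, endowed with the path metric; distinct components are at distance $\infty$. The closed balls are denoted by $B(x,r)$. A \emph{block system} is a family of pairwise disjoint nonempty subsets of $X$, called \emph{blocks}, whose diameters are uniformly bounded. A \emph{matching} is a block system of two-point sets. It determines an involution in $W(X)$. Partition the edge set into finitely many matchings, with involutions $s_1,\dots,s_d$.

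Let $\Cu[X]$ be the $*$-algebra of $X\times X$ matrices with bounded entries and finite propagation, and let $\cL$ be the left ideal of matrices with zero row sums. Every element of $\Cu[X]$ is a finite sum $\sum_wf_ww$, where $f_w\in\ell_\infty(X)$ and $w$ is a word in the $s_j$. Hence $\Cu[X]$ is spanned by unitaries, and the elements $1-s_j$ generate $\cL$ as a left ideal. The Laplacian is
\[
\Delta=\sum_j(1-s_j)=\frac12\sum_j(1-s_j)^2.
\]
The graph has \emph{geometric property} (T) if, for some $\nu>0$, the spectrum of $\Delta$ lies in $\{0\}\cup[\nu,2D]$ in every $*$-representation of $\Cu[X]$. It has \emph{cohomological property} (T) if, for every $*$-representation on a Hilbert space $\cH$, every module map $\theta\colon\cL\to\cH$ has the form $\theta(a)=av$ for some $v\in\cH$. This property passes to unions of components, since they correspond to direct summands of $\Cu[X]$.

\begin{proposition}[Theorems 6.6 and 6.7 in \cite{MOSS}]\label{prop:moss}
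Cohomological property $\mathrm{(T)}$ is a coarse invariant, implies geometric property $\mathrm{(T)}$, and holds for every graph induced by a Kazhdan group.
\end{proposition}

\subsection{Actions on Hilbert spaces}
Actions of groups on Hilbert spaces are understood to be affine isometric actions on real Hilbert spaces. For a set $\Sigma$ of group elements, put
\[
|\Sigma|_\xi=\sup_{g\in\Sigma}\|g\xi-\xi\|.
\]
An action has a fixed point if and only if its orbits are bounded. A $\sigma$-compact locally compact group has property (T) if and only if all its continuous actions have fixed points. If a group generated by a finite set $\Sigma$ does not have property (T), then by Shalom's theorem \cite{Shalom} it has an action with $\inf_\xi|\Sigma|_\xi>0$. See Chapters 2 and 3 in \cite{BHV} for these facts.

\subsection{Limit graphs}
Let $(x_n)$ be a sequence in $X$ and $\omega$ a nonprincipal ultrafilter on $\mathbb N$. The sequences $(y_n)$ with $\sup_nd(x_n,y_n)<\infty$, taken modulo equality for $\omega$-almost all $n$, form a connected graph $O$ with root $o=(x_n)$. We call it a \emph{limit graph}. The algebra $\Cu[X]$ is represented on $\ell_2(O)$ by the matrices $[\lim_\omega a(y_n,z_n)]$.

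\begin{lemma}\label{lem:dirichlet}
Let $O$ be a limit graph of a graph with cohomological property $\mathrm{(T)}$. Every $h\colon O\to\R$ with $\sum_{y\sim z}|h(y)-h(z)|^2<\infty$ is the sum of a constant and a square summable function.
\end{lemma}
\begin{proof}
The module map $a\mapsto ah$ sends $\cL$ into $\ell_2(O)$. So there is $v\in\ell_2(O)$ such that $h-v$ is invariant under all $s_j$, and hence is constant.
\end{proof}

\subsection{Groups of block permutations}
In order to handle ultraproducts, we need a slight generalization of $G(X)$. Let $I$ be a nonempty set, and let $W(X)$ act on the first coordinate of $X\times I$. An algebra $\cB$ of subsets of $X\times I$ is \emph{admissible} if it is $W(X)$-invariant and contains $Z\times I$ for every $Z\subset X$. Given the second condition, it is enough to check invariance under the $s_j$.

Fix such a $\cB$, and let $\cP$ be a block system. A \emph{piece} of $\cP$ is a member of $\cB$ which is a union of sets $B\times\{i\}$ with $B\in\cP$ and $i\in I$. A \emph{partition} of $\cP$ is a finite partition of $(\bigcup\cP)\times I$ into pieces. Partitions are directed by refinement. If every block is replaced by a larger one, so as to obtain a new block system with one old block in each new block, then admissibility shows that the old and new pieces correspond bijectively.

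For $g\in\prod_{B\in\cP}\Sym(B)$ and a piece $U$, let $g_U$ be the permutation of $X\times I$ which agrees with $g$ on $U$ and with the identity elsewhere. Let $H_\cP$ be the group generated by all these permutations, and $H_U$ its subgroup of elements supported in $U$. Then $H_\cP=\prod_{U\in\alpha}H_U$ for every partition $\alpha$. Let $G(\cB)$ be the group generated by all $H_\cP$. If $I$ is a point, then $G(\cB)=G(X)$.

We say that $\cP$ is \emph{modeled on} a finite set $B_0$ if a bijection of each block with $B_0$ has been fixed. Each piece $U$ then carries a copy $\Sym(B_0)_U$ of $\Sym(B_0)$, and $H_U$ is the directed union of the finite groups $\prod_{U'\in\beta}\Sym(B_0)_{U'}$, where $\beta$ runs over the partitions of $U$.

\begin{lemma}\label{lem:bddgen}
Let $\cM_1,\dots,\cM_d$ be matchings that cover the edge set. For each $\cP$, the elements of $H_\cP$ are products of boundedly many elements of $\bigcup_jH_{\cM_j}$.
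\end{lemma}
\begin{proof}
Split $\cP$ into finitely many subfamilies, and in each of them enlarge the blocks to pairwise disjoint balls. After splitting again, we may assume that the blocks are modeled on a connected graph $B_0$, and that all copies of any one edge of $B_0$ belong to a single $\cM_j$. It remains to fix a finite sequence of edge transpositions of $B_0$ such that every permutation of $B_0$ is the product of a subsequence.
\end{proof}

\subsection{Inequalities for symmetric groups}
Let $B$ be a finite set. An inequality in $\R[\Sym(B)]$ means an operator inequality in every representation. For a pair $e=\{x,y\}$ of distinct points, put $u_e=u_{xy}=1-(x\ y)$, so that $u_e\ge0$ and $u_e^2=2u_e$. Let $k_B$ be $1$ minus the average of the elements of $\Sym(B)$. Let $p_B$ be the central projection corresponding to the two constituents of the permutation representation $\R^B$. For a function $h$, put $\Var_B(h)=\min_{t\in\R}\sum_{x\in B}|h(x)-t|^2$.

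\begin{lemma}[After \cite{CLR}]\label{lem:clr}
Let $B\subset B'$ be finite sets and $c_e\ge0$ weights on the pairs in $B'$. If $\Var_B(h)\le\sum_{\{x,y\}}c_{xy}|h(x)-h(y)|^2$ for all $h\colon B'\to\R$, then $k_B\le\sum_ec_eu_e$.
\end{lemma}
\begin{proof}
The case $B=B'$ is Theorem 1.1 in \cite{CLR}: the interchange process and the random walk on a weighted graph have the same spectral gap. Otherwise take $x\in B'\setminus B$ and put $c_x=\sum_yc_{xy}$. Delete $x$ and, if $c_x>0$, add $c_{xy}c_{xz}/c_x$ to every remaining weight $c_{yz}$. The new quadratic form is the minimum of the old one over $h(x)$, so the hypothesis persists. The sum $\sum_ec_eu_e$ does not increase, by the octopus inequality (Theorem 2.3 in \cite{CLR})
\[
\sum_yc_{xy}u_{xy}\ge\frac1{c_x}\sum_{\{y,z\}\not\ni x}c_{xy}c_{xz}u_{yz}.
\]
We conclude by induction.
\end{proof}

\begin{lemma}\label{lem:triangle}
If $|B|\ge4$ and $e$ runs over the three pairs in a three-point set $\{x,y,z\}\subset B$, then
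$\sum_e(1-p_B)u_e\le5\sum_ek_{B\setminus e}u_e$.
\end{lemma}
\begin{proof}
We check this in each irreducible representation. One has $k_{B\setminus e}u_e=u_e$ unless some nonzero vector is fixed by $\Sym(B\setminus e)$ and negated by the transposition of $e$. By Frobenius reciprocity, this happens only in the two constituents of $\bigwedge^2\R^B$. One of them is the standard representation, where $1-p_B=0$. The other consists of the antisymmetric matrices $w$ with zero row sums, with $\|w\|^2=\sum_{\{s,t\}}w_{st}^2$.

Put $\kappa=2/(|B|-2)\le1$. The matrix $u_{xy}w$ has entry $2w_{xy}$ at $(x,y)$, and entries $h_s=w_{xs}-w_{ys}$ at $(x,s)$ and $-h_s$ at $(y,s)$ for $s\ne x,y$. The mean of the $h_s$ is $-\kappa w_{xy}$. Writing $\ell_e=\|k_{B\setminus e}u_ew\|$, we obtain
\begin{gather*}
\|u_{xy}w\|^2=\ell_{xy}^2+(4+4\kappa)w_{xy}^2,\\
\ell_{xy}^2=2\sum_s(h_s+\kappa w_{xy})^2\ge2(w_{yz}+w_{zx}-\kappa w_{xy})^2,
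\end{gather*}
and the same after cyclic permutations of $x,y,z$. The $3\times3$ matrix with diagonal entries $-\kappa$ and other entries $1$ has eigenvalues $2-\kappa$ and $-1-\kappa$. Therefore $w_{xy}^2+w_{yz}^2+w_{zx}^2\le\frac12\sum_e\ell_e^2$, and $\sum_e\|u_ew\|^2\le5\sum_e\ell_e^2$.
\end{proof}

\section{From cohomological property (T) to fixed points}\label{sec:fixed}
We call an action of $G(\cB)$ on a Hilbert space \emph{tame} if every $H_\cP$ has a fixed point. This is in the spirit of the controlled actions of Tessera--Winkel \cite{TW}. In this section we prove the following.

\begin{theorem}\label{thm:fixed}
If $X$ has cohomological property $\mathrm{(T)}$ and $\cB$ is admissible, then every tame action of $G(\cB)$ has a fixed point.
\end{theorem}

Fix a tame action, and put $\delta=10^{-3}$. The components with fewer than $2/\delta$ vertices form a block system $\cP_0$, and $H_{\cP_0}$ is a direct factor of $G(\cB)$. The other factor acts tamely on $\Fix H_{\cP_0}$, because the nearest point projection is equivariant. So we assume that all components have at least $2/\delta$ vertices.

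\subsection{Points of finite energy}
For a piece $U$ of $\cP$, let $P_U$ be the nearest point projection onto $\Fix H_U$, and let $P_\cP$ be the one onto $\Fix H_\cP$. Define
\[
N^\alpha_\cP(\xi)=\sum_{U\in\alpha}\|\xi-P_U\xi\|^2,\qquad N_\cP(\xi)=\sup_\alpha N_\cP^\alpha(\xi).
\]
When we work with a single block system, we place the origin in $\Fix H_\cP$. Then the $q_U=1-P_U$ are orthogonal projections which commute with each other and with $H_\cP$, and $q_{U\cup U'}=q_U\vee q_{U'}$. In particular, $N^\alpha_\cP$ increases under refinement. We say that $\xi$ has \emph{finite energy} if $N_\cP(\xi)<\infty$ for all $\cP$. Such points form an affine subspace.

For a piece $U$ of a matching $\cM$, let $\tau_U$ be the corresponding involution, and put
\[
b_U(\xi)=\xi-\tau_U\xi,\qquad E_\cM(\xi)=\sup_\alpha\sum_{U\in\alpha}\|b_U(\xi)\|^2\le4N_\cM(\xi).
\]
These sums also increase under refinement, since $1-\tau\tau'\le(1-\tau)+(1-\tau')$ for commuting orthogonal involutions. If $\cM_1,\dots,\cM_d$ cover the edge set, then
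\begin{equation}\label{eq:NE}
N_\cP\le C_\cP\sum_jE_{\cM_j}
\end{equation}
for some constant $C_\cP$. To see this, make the reductions in the proof of Lemma~\ref{lem:bddgen}. Then
\[
\|\xi-P_U\xi\|^2\le\sup_\beta\sum_{U'\in\beta}\dist(\xi,\Fix\Sym(B_0)_{U'})^2,
\]
where $\beta$ runs over the partitions of $U$. Each term is at most a constant times the sum of the squared displacements of $\xi$ under the edge transpositions in $\Sym(B_0)_{U'}$. Summing gives \eqref{eq:NE}.

The next proof adapts the argument of \cite{AAV} for the detectability lemma of \cite{AALV}.

\begin{lemma}\label{lem:finite}
The set of points of finite energy is nonempty and $G(\cB)$-invariant.
\end{lemma}
\begin{proof}
Partition the edges into matchings $\cM_1,\dots,\cM_d$ so that distinct edges of one matching are at distance at least $2$. The components of $\cM_j\cup\cM_k$ form a block system $\cQ$, in which each block contains at most one edge of either matching. For $h\in H_{\cM_k}$ we get $N_{\cM_j}(h\xi)\le N_\cQ(h\xi)=N_\cQ(\xi)$. Invariance follows from \eqref{eq:NE} and Lemma~\ref{lem:bddgen}.

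Let $U_1,\dots,U_n$ be a partition of $\cQ$. Let $\rho_a$ be the distance to the fixed set of the group of the $\cM_j$-part of $U_a$, and let $R_a$ be the projection associated with the $\cM_k$-part of $U_a$. For $b\ne a$, the contraction $R_b$ preserves that fixed set, so it does not increase $\rho_a$. For a point $\eta=\eta_0$, put $\eta_a=R_a\cdots R_1\eta$. Then
\[
\rho_a(\eta_n)\le\rho_a(\eta_a)\le\rho_a(\eta_{a-1})+\|\eta_a-\eta_{a-1}\|\le\rho_a(\eta)+\|\eta_a-\eta_{a-1}\|.
\]
The increments $\eta_a-\eta_{a-1}$ are orthogonal, and $\eta_n=P_{\cM_k}\eta$. Hence
\[
N_{\cM_j}(P_{\cM_k}\eta)^{1/2}\le N_{\cM_j}(\eta)^{1/2}+\|\eta-P_{\cM_k}\eta\|.
\]
Since $N_{\cM_j}$ vanishes on the range of $P_{\cM_j}$, all $N_{\cM_j}$ are finite at $P_{\cM_d}\cdots P_{\cM_1}\eta$. This point has finite energy by \eqref{eq:NE}.
\end{proof}

\begin{lemma}\label{lem:limit}
If $\xi$ has finite energy and $g\in\prod_{B\in\cP}\Sym(B)$, then $\sum_{U\in\alpha}\|g_U\xi-\xi\|^2$ converges along the partitions $\alpha$ of $\cP$.
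\end{lemma}
\begin{proof}
Let $\beta$ refine $\alpha$. For $U\in\alpha$, let $U'$ run over the members of $\beta$ inside $U$, and put $n_U=\sum_{U'}q_{U'}$. The operators $|g_U-1|^2$ and $\sum_{U'}|g_{U'}-1|^2$ commute with $n_U$, lie between $0$ and $4n_U$, and agree on the spectral subspace where $n_U\le1$. On its complement, $n_U\le2(n_U-q_U)$. So the sums for $\alpha$ and $\beta$ differ by at most $8(N^\beta_\cP(\xi)-N^\alpha_\cP(\xi))$.
\end{proof}

Let $\mathcal Z$ be the space of formal sums $z=\sum_{x\in X}z_x$, where for some $r$ each $z_x$ lies in the augmentation ideal of $\R[\Sym(B(x,r))]$, and the coefficients are uniformly bounded. Two sums are identified if every finitary permutation $\sigma\ne1$ has the same total coefficient $z(\sigma)$ in both. We write $z\ge0$ if one can choose all $z_x\ge0$.

A point $\xi$ of finite energy defines a functional on $\mathcal Z$ as follows. Let $A$ be a set of nontrivial finitary permutations with pairwise disjoint supports of uniformly bounded diameter. Let $\Psi(A)$ be the limit in Lemma~\ref{lem:limit} for the block system of the supports and $g=\prod_{\sigma\in A}\sigma$. This is additive in $A$, so it extends to a finitely additive measure on the finite unions of such sets. Each $z\in\mathcal Z$ is a bounded function supported on such a union, and we put $\varphi_\xi(z)=-\frac12\int z\,d\Psi$. If $\cP$ is modeled on $B_0$ and $z$ is in the augmentation ideal of $\R[\Sym(B_0)]$, with copies $z_B$ on the blocks and $z_U$ on the pieces, then
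\begin{equation}\label{eq:phi}
\varphi_\xi\Bigl(\sum_{B\in\cP}z_B\Bigr)=\lim_\alpha\sum_{U\in\alpha}\langle z_U\xi,\xi\rangle .
\end{equation}
It follows that $\varphi_\xi$ is positive. Indeed, given $z_x\ge0$, split $X$ into finitely many classes, in each of which the balls $B(x,r)$ are disjoint and modeled on one set, and the $z_x$ differ by at most $\epsilon$. Apply \eqref{eq:phi} to one $z_x$ from each class, and let $\epsilon\to0$.

\subsection{An inequality for positive functionals}
By Proposition~\ref{prop:moss}, there is $n\geq1$ such that $Q=(1-\Delta/2D)^n$ has spectrum in $[0,\delta/2]\cup\{1\}$ in every representation. The matrix $Q$ is symmetric and stochastic, has finitely many distinct entries, and is positive on the edges. On $\ell_2(X)$ it is within $\delta/2$ of the projection onto $\ker\Delta$, whose entries are at most $\delta/2$. Thus $Q(x,y)\le\delta$ for all $x,y$. For pairs of distinct points, put
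\[
c_{xy}=Q(x,y)+Q^2(x,y)\le2\delta .
\]

\begin{lemma}\label{lem:gap}
For every $r$ there is $R$ such that, for all $x\in X$ and all pairs $e\subset B(x,r)$,
\[
k_{B(x,r)\setminus e}\le3\sum_{f\subset B(x,R)\setminus e}c_fu_f .
\]
\end{lemma}
\begin{proof}
We first claim that there is $R\ge r+n$ such that
\begin{equation}\label{eq:poincare}
\Var_{B(x,r)}(h)\le2\sum_{\{y,z\}\subset B(x,R)}Q(y,z)|h(y)-h(z)|^2
\end{equation}
for all $x$ and $h$. If not, choose for each $R$ a counterexample $(x_R,h_R)$ with variance $1$ and $h_R(x_R)=0$. The increments along edges are uniformly bounded. So we obtain a function $h$ on a limit graph $O$ with $\Var_{B(o,r)}(h)=1$ and $\sum_{\{y,z\}}Q(y,z)|h(y)-h(z)|^2\le\frac12$. By Lemma~\ref{lem:dirichlet}, we may subtract a constant so that $h\in\ell_2(O)$ and $h\perp\ker\Delta$. Then $1-\delta\le(1-\delta)\|h\|^2\le\langle(1-Q)h,h\rangle\le\frac12$, which is absurd.

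Now let $e=\{a,b\}$, and let $h$ be a function on $B(x,R)\setminus e$. Define $h(a)$ as the mean of $h$ for the weights $Q(a,y)$, $y\notin e$. Their total is at least $1-2\delta$, so
\[
\sum_{y\notin e}Q(a,y)|h(a)-h(y)|^2\le\frac1{1-2\delta}\sum_{\{y,z\}\cap e=\emptyset}Q(y,a)Q(a,z)|h(y)-h(z)|^2 .
\]
Define $h(b)$ likewise. Since $Q(a,b)|h(a)-h(b)|^2\le2\delta\Var_{B(x,r)}(h)$, inequality \eqref{eq:poincare} gives
\[
(1-4\delta)\Var_{B(x,r)}(h)\le\frac2{1-2\delta}\sum_{\{y,z\}\subset B(x,R)\setminus e}c_{yz}|h(y)-h(z)|^2 .
\]
Hence Lemma~\ref{lem:clr} applies to the weights $3c_f$.
\end{proof}

We split the square of a Laplacian into adjacent and disjoint terms, as in \cite{KKN}. Put $L_x=\sum_{y\ne x}c_{xy}u_{xy}$, and consider the following positive elements of $\mathcal Z$:
\[
L=\sum_ec_eu_e,\qquad \Adj=\sum_xL_x^2,\qquad \Op_R=\sum_{(e,f):\ 0<d(e,f)\le R}c_ec_fu_eu_f .
\]

\begin{proposition}\label{prop:bochner}
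Every positive linear functional $\varphi$ on $\mathcal Z$ satisfies
\[
\varphi(L)\le\varphi(\Adj)+30\sup_R\varphi(\Op_R).
\]
\end{proposition}
\begin{proof}
As a finite set $B\supset e$ grows, $p_Bu_e$ decreases and $k_{B\setminus e}u_e$ increases, and both stay between $0$ and $u_e$. Below, $B_r$ denotes a ball of radius $r$ centered within a bounded distance of the term in which it occurs. By monotonicity, the limits as $r\to\infty$ exist and do not depend on the choice of the centers, even if a term is shared among several centers.

\emph{Step 1.} Define a functional on $\Cu[X]$ by
\[
\varphi_1(a)=-\frac12\lim_r\varphi\Bigl(\sum_{y\ne z}a(y,z)\,p_{B_r}u_{yz}\Bigr)
\]
for real $a$, and extend it complex linearly. It vanishes on antisymmetric matrices. If $M$ is a real symmetric matrix on $B$ with zero row sums, then $-\frac12\sum_{y\ne z}M(y,z)p_Bu_{yz}$ acts as $M$ on $\R^B$, and as $0$ in the irreducible representations not contained in $\R^B$. For $a\in\cL$, apply this to $M_x(y,z)=\operatorname{Re}\overline{a(x,y)}a(x,z)$ and sum over $x$. We find $\varphi_1(a^*a)\ge0$.

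Thus $\varphi_1(b^*a)$ is a positive semidefinite form on $\cL$. Since $\Cu[X]$ is spanned by unitaries, left multiplication defines a $*$-representation on the associated Hilbert space. The canonical map from $\cL$ to that space is a module map. By cohomological property (T), there is a vector $v$ with $\varphi_1(a^*a)=\|av\|^2$ for all $a\in\cL$. The element $\Delta_c=2-Q-Q^2$ is a positive combination of elements $(1-\tau)^2$ with $\tau$ an involution in $W(X)$, and its spectrum lies in $\{0\}\cup[1,2]$. Hence
\[
\varphi_1(\Delta_c)=\langle\Delta_cv,v\rangle\le\|\Delta_cv\|^2=\varphi_1(\Delta_c^2).
\]
The $x$-th row of $\Delta_c$ is also the $x$-th row of the symmetric matrix by which $L_x$ acts on $\R^{B_r}$. So for $a=\Delta_c$ we have $M_x\le L_x^2$ on $\R^{B_r}$, and $\varphi_1(\Delta_c^2)\le\varphi(\Adj)$. This proves
\begin{equation}\label{eq:one}
\lim_r\varphi\Bigl(\sum_ec_e\,p_{B_r}u_e\Bigr)\le\varphi(\Adj).
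\end{equation}

\emph{Step 2.} Give the weight $Q(x,z)Q(z,y)$ to each ordered triple $(x,z,y)$ of distinct points. The triples containing $e=\{a,b\}$ have total weight
\[
2Q^2(a,b)+4Q(a,b)\bigl(1-Q(a,a)-Q(a,b)-Q(b,b)\bigr)\in[2c_e,4c_e].
\]
Summing Lemma~\ref{lem:triangle} with these weights yields
\[
\lim_r\varphi\Bigl(\sum_ec_e(1-p_{B_r})u_e\Bigr)\le10\lim_r\varphi\Bigl(\sum_ec_e\,k_{B_r\setminus e}u_e\Bigr).
\]
Both sides of the inequality in Lemma~\ref{lem:gap} commute with $u_e$, so we may multiply it by $c_eu_e$. The last expression is therefore at most $30\sup_R\varphi(\Op_R)$. Adding \eqref{eq:one} finishes the proof.
\end{proof}

\subsection{Almost minimizers of the energy}
\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Partition the pairs with $c_e>0$ into finitely many matchings $\cM_j$, on each of which $c_e$ has a constant value $c_j$. The function $E=\frac12\sum_jc_jE_{\cM_j}$ is independent of this choice and is lower semicontinuous. By \eqref{eq:NE}, it is finite exactly at the points of finite energy, and its zeros are fixed points. Where it is finite, $E(\xi)=\varphi_\xi(L)$. By Lemma~\ref{lem:finite} and Ekeland's variational principle \cite{Ekeland}, there is a point $\xi$ of finite energy such that
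\[
\sqrt{E(\eta)}\ge\sqrt{E(\xi)}-\tfrac1{10}\|\eta-\xi\|\qquad\text{for all }\eta.
\]
Suppose that $E(\xi)>0$, and write $b_U=b_U(\xi)$ and $\varphi=\varphi_\xi$.

Fix $R$. Subdivide the matchings so that no pair with $c_e>0$ is within distance $R$ of two distinct pairs of the same matching. For given $j$ and $k$, merge $e\in\cM_j$ with $f\in\cM_k$ whenever $d(e,f)\le R$. Together with the unmerged pairs of the two matchings, this produces a block system $\cQ_{jk}$ in which each block contains at most one pair of either matching.

For a family $\alpha=(\alpha_j)$ of partitions of the $\cM_j$, put $\lambda_j^\alpha=\sum_{U\in\alpha_j}b_U$ and $\lambda^\alpha=\sum_jc_j\lambda_j^\alpha$. The points $\xi-t\lambda^\alpha$ have finite energy by Lemma~\ref{lem:finite}. So $E(\xi-t\lambda^\alpha)$ is a finite pointwise limit of quadratic polynomials in $t$. The linear part of $\tau_U$ negates $b_U$, so the derivative at $t=0$ is $-2\lim_\beta\langle\lambda^\beta,\lambda^\alpha\rangle$. The choice of $\xi$ gives
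\begin{equation}\label{eq:ekeland}
\lim_\beta\langle\lambda^\beta,\lambda^\alpha\rangle\le\tfrac1{10}\sqrt{E(\xi)}\,\|\lambda^\alpha\|.
\end{equation}

We claim that, for all sufficiently fine $\beta$,
\begin{equation}\label{eq:two}
\langle\lambda_j^\beta,\lambda_j^\alpha\rangle\ge\|\lambda_j^\alpha\|^2,\qquad
\langle\lambda_j^\beta,\lambda_k^\alpha\rangle\ge-4N_{\cQ_{jk}}(\xi).
\end{equation}
The first inequality holds whenever $\beta$ refines $\alpha$, because the operators $\sum_{U\in\alpha_j}(1-\tau_U)$ are positive, commute, and increase under refinement. For the second, note that $\langle b_{U'},b_U\rangle\ge0$ if $U$ and $U'$ are disjoint, since $\tau_U$ and $\tau_{U'}$ then commute. Let $\widehat U$ be the smallest piece of $\cQ_{jk}$ containing $U$. For fine $\beta$, each $U'\in\beta_j$ meets at most one $U\in\alpha_k$. The projection $q=q_{\widehat{U'}}$ commutes with $\tau_U$ and $\tau_{U'}$, and fixes $b_{U'}$. Hence
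\[
|\langle b_{U'},b_U\rangle|=|\langle(1-\tau_{U'})q\xi,(1-\tau_U)q\xi\rangle|\le4\|q\xi\|^2 .
\]
The pieces $\widehat{U'}$ are pairwise disjoint, and \eqref{eq:two} follows.

By \eqref{eq:ekeland} and \eqref{eq:two}, $\sum_jc_j^2\|\lambda_j^\alpha\|^2\le C+C\sum_jc_j\|\lambda_j^\alpha\|$ with $C$ independent of $\alpha$. So the $\lambda_j^\alpha$ are bounded. Moreover $\|\lambda_j^\beta-\lambda_j^\alpha\|^2\le\|\lambda_j^\beta\|^2-\|\lambda_j^\alpha\|^2$ when $\beta$ refines $\alpha$, so they converge in norm to vectors $\lambda_j$. By \eqref{eq:ekeland}, $\lambda=\sum_jc_j\lambda_j$ satisfies $\|\lambda\|^2\le E(\xi)/100$.

Compute $\langle\lambda_j,\lambda_k\rangle$ along the partitions induced by those of $\cQ_{jk}$. The terms coming from two different pieces of $\cQ_{jk}$ are nonnegative. Discarding them and using \eqref{eq:phi}, we get
\[
\langle\lambda_j,\lambda_k\rangle\ge\varphi\Bigl(\sum_{e\in\cM_j,\ f\in\cM_k,\ d(e,f)\le R}u_eu_f\Bigr).
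\]
Multiply by $c_jc_k$ and sum. The pairs $(e,f)$ that intersect contribute $\Adj-2\sum_ec_e^2u_e$, and $2c_e\le4\delta$. Thus
\[
\varphi(\Adj)+\varphi(\Op_R)\le\|\lambda\|^2+4\delta E(\xi)\le0.014\,E(\xi).
\]
As $R$ was arbitrary, Proposition~\ref{prop:bochner} gives $E(\xi)\le0.42\,E(\xi)$, a contradiction. Hence $E(\xi)=0$, and $\xi$ is a fixed point.
\end{proof}

Guichardet's direct sum argument turns this into a spectral gap.

\begin{corollary}\label{cor:gap}
Let $X$ be any graph with cohomological property $\mathrm{(T)}$, and let $\cM_1,\dots,\cM_d$ partition its edge set. There is $\rho<1$ such that, in every orthogonal representation of $G(X)$, the operator $T=\frac1d\sum_jP_{\cM_j}$ has norm at most $\rho$ on the orthogonal complement of the invariant vectors.
\end{corollary}
\begin{proof}
Otherwise there are unit vectors $v_k$, in representations without invariant vectors, with $\|v_k-P_{\cM_j}v_k\|\le4^{-k}$ for all $j$. By Lemma~\ref{lem:bddgen}, the cocycle $g\mapsto(2^k(gv_k-v_k))_k$ defines a tame action on the direct sum. A fixed point would have to be $(-2^kv_k)_k$, which is not square summable.
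\end{proof}

\section{From fixed points to property (T)}\label{sec:T}
We now prove Theorem~\ref{thm:main}: $(\ref{c:coh})\Rightarrow(\ref{c:loc})$. Assume that $X$ has cohomological property (T). The components with fewer than $127$ vertices contribute a locally finite direct factor to $G(X)$, so we may assume that there are none.

\subsection{Cells and finite subgroups}
Choose a maximal set $Y\subset X$ of points at mutual distances greater than $300$, and assign each vertex to a nearest point of $Y$. The resulting \emph{cell} of $y$ lies between $B(y,150)$ and $B(y,300)$. We write it as $\{y\}\times\{1,\dots,n_y\}$, where the $n_y\ge127$ are bounded. Join two points of $Y$ if their cells are adjacent. The graph $Y$ is coarsely equivalent to $X$, so it has cohomological property (T). From now on, $\cM_1,\dots,\cM_d$ partition the edges of $Y$, and $s_1,\dots,s_d\in G(Y)$ are the corresponding involutions.

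For $g\in G(Y)$, let $\hat g\in G(X)$ send $(y,a)$ to $(gy,a)$ if $a\le125$, and fix it otherwise. Put $S=\{\hat s_1,\dots,\hat s_d\}$. Let $\cA_0$ be the finite algebra of subsets of $Y$ generated by the function $n_y$. For an algebra $\cA\supset\cA_0$, let $F(\cA)$ be the group of $\cA$-measurable families $(\sigma_y)\in\prod_y\Sym(n_y)$, acting on the cells. Let $F^+(\cA)$ be the subgroup where all $\sigma_y$ are even. These groups are finite if $\cA$ is. We define $F(\cB)$ in the same way for an admissible algebra $\cB$ on $Y\times I$.

\begin{lemma}\label{lem:cells}
One has $G(X)=\langle S,F(2^Y)\rangle$. If $\cB$ is an admissible algebra on $Y\times I$, then every action of $\langle S,F(\cB)\rangle$ in which $F(\cB)$ has bounded orbits has a fixed point.
\end{lemma}
\begin{proof}
Up to a bi-Lipschitz change of the metric, the edges of $X$ are the pairs inside the cells and the pairs $\{(y,1),(y',1)\}$ with $y\sim y'$. The subsets of $X\times I$ all of whose layers belong to $\cB$ form an admissible algebra $\cB_X$. Let $U\in\cB$ satisfy $U\cap s_jU=\emptyset$, and let $h\in F(\cB)$ exchange the layers $1$ and $126$ over $U$. Then $h\hat s_jh\hat s_jh$ exchanges $(y,1)$ and $(s_jy,1)$ over $U$, and fixes everything else. By Lemma~\ref{lem:bddgen}, the elements of each $H_\cP$ are products of boundedly many elements of $S\cup F(\cB)$. So $\langle S,F(\cB)\rangle=G(\cB_X)$, and the action is tame. Apply Theorem~\ref{thm:fixed}.
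\end{proof}

\begin{lemma}\label{lem:parity}
Let $\cA$ be finite, and let $\langle S,F(\cA)\rangle$ act on a Hilbert space. For every point $\xi$ there is a point $\xi'$ with $|S\cup F(\cA)|_{\xi'}\le|S\cup F^+(\cA)|_\xi$.
\end{lemma}
\begin{proof}
Let $\Theta\le F(\cA)$ consist of the families with values in $\{1,(126\ 127)\}$. It commutes with $S$ and normalizes $F^+(\cA)$, and $F(\cA)=F^+(\cA)\Theta$. Take for $\xi'$ the barycenter of $\Theta\xi$.
\end{proof}

Identify $\{1,\dots,125\}$ with $\F_5^3$, so that $\mathrm{SL}_3(\F_5)\le\Alt(125)$. For $f\in\F_5^Y$, let $\el_{ab}(f)$ act on the cell of $y$ by the elementary matrix with entry $f(y)$ at $(a,b)$. Then $\hat g\,\el_{ab}(f)\hat g^{-1}=\el_{ab}(gf)$, where $(gf)(y)=f(g^{-1}y)$. The next proof uses the angle method of \cite{EJ}. What matters is that the constant does not depend on $V$.

\begin{lemma}\label{lem:ring}
Let $V\subset\F_5^Y$ be a finite subspace containing the $\cA_0$-measurable functions, and let $\cA$ be the algebra of sets that it generates. Then $\Sigma=F^+(\cA_0)\cup\el_{12}(V)$ generates $F^+(\cA)$, and $|F^+(\cA)|_\xi\le C_0|\Sigma|_\xi$ for every action and every point $\xi$. The constant $C_0$ depends only on $\max_yn_y$.
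\end{lemma}
\begin{proof}
The groups $E_1=\el_{12}(V)$, $E_2=\el_{23}(V)$ and $E_3=\el_{31}(V)$ are conjugate under $F^+(\cA_0)$. Since $1\in V$ and $[\el_{ab}(f),\el_{bc}(f')]=\el_{ac}(ff')$, the finite group $E$ that they generate contains $\el_{12}(1_U)$ for all $U\in\cA$. Place the origin in $\Fix E$, let $P_a$ be the projection onto $\Fix E_a$, and put $q_a=1-P_a$.

For $a\ne b$, the group $\langle E_a,E_b\rangle$ is nilpotent of class $2$. Consider an irreducible complex representation $\pi$ of it in which $E_a$ and $E_b$ do not commute. Commutators act by scalars. So, for $h\in E_b$, one has $P_a\pi(h)P_a=0$ unless $\pi(h)$ commutes with $\pi(E_a)$. The $h$ with the latter property form a subgroup of index at least $5$. Hence $\|P_aP_bP_a\|\le1/5$, and $q_a+q_b\ge1-1/\sqrt5$. In the other irreducible representations, $q_a$ and $q_b$ commute. In all cases,
\[
(q_a+q_b)^2\ge(1-1/\sqrt5)(q_a+q_b).
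\]
Summing over the three pairs, we see that $q=q_1+q_2+q_3$ satisfies $q^2\ge(1-2/\sqrt5)q\ge q/10$. Thus $\dist(\xi,\Fix E)^2\le10\sum_a\|q_a\xi\|^2$, and $|E|_\xi$ is at most an absolute constant times $|\Sigma|_\xi$.

Finally, $\Alt(n_y)$ is simple. So there is a finite sequence of conjugates of $\el_{12}(1)$ in this group such that every element is the product of a subsequence. Consequently, every element of $F^+(\cA)$ is a product of boundedly many $F^+(\cA_0)$-conjugates of elements $\el_{12}(1_U)$ with $U\in\cA$.
\end{proof}

\subsection{An expander code}
Let $T$ and $\rho$ be as in Corollary~\ref{cor:gap} for the graph $Y$, and fix $n$ with $\rho^n\le1/4$. Consider the symmetric Markov kernel
\[
K=\Bigl(\frac1d\sum_j\frac{1+s_j}2\Bigr)^n=\frac1N\sum_{w\in\mathcal W}w
\]
on $Y$, where $\mathcal W$ is a list of $N=(2d)^n$ words in the $s_j$. The following is a variant of the codes of \cite{Tanner,SS} which stores a prescribed symbol at every vertex.

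\begin{lemma}\label{lem:code}
There are $l\in\mathbb N$ and a linear subspace $\mathsf C\subset(\F_5^l)^Y$ such that:
\begin{enumerate}
\item[(i)] every function $Y\to\F_5$ is the first coordinate of some $\gamma\in\mathsf C$;
\item[(ii)] if $\gamma\in\mathsf C$ vanishes on a set $Z$ with $K(y,Z)>1/2$, then $\gamma(y)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q>2N+1$ be a power of $5$. Let $A$ be an $N\times(N+1)$ Cauchy matrix over $\F_q$, so that all its square submatrices are invertible. Then $(Av,v)$ has at most $N$ zero coordinates if $v\ne0$. For a function $t\colon Y\to\F_q^\times$ to be chosen, consider the equations
\begin{equation}\label{eq:code}
t(y)\,\bigl(a_w(y)\bigr)_{w}=A\Bigl(\bigl(a_w(w^{-1}y)\bigr)_{w},\,f(y)\Bigr)\qquad(y\in Y)
\end{equation}
in functions $f$ and $a_w$ $(w\in\mathcal W)$ from $Y$ to $\F_q$. Let $\mathsf C$ consist of the functions
\[
\gamma(y)=\Bigl(f(y),\,\bigl(a_w(y)\bigr)_w,\,\bigl(a_w(w^{-1}y)\bigr)_w\Bigr)
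\]
arising from solutions, written in an $\F_5$-basis of $\F_q$ that starts with $1$. The entry $a_w(y)$ also occurs in $\gamma(wy)$, and the entry $a_w(w^{-1}y)$ also occurs in $\gamma(w^{-1}y)$. In the situation of (ii), at least $2NK(y,Z)>N$ of these entries vanish, so $\gamma(y)=0$.

For (i), we choose $t$ so that \eqref{eq:code} can be solved for every $f$. Let $Y_0\subset Y$ be finite. Set the $a_w$ equal to $0$ outside $Y_0$, and keep only the equations at the points of $Y_0$. The determinant of this square system is a polynomial in the $t(y)$, $y\in Y_0$. It has degree at most $N$ in each variable, and the coefficient of $\prod_yt(y)^N$ is $1$. Since $q-1>N$, it is nonzero at some point $t_{Y_0}\in(\F_q^\times)^{Y_0}$. Let $t$ be the pointwise limit of the $t_{Y_0}$ along a cofinal ultrafilter on the finite subsets of $Y$. For each $f$, the limit of the solutions of the finite systems solves \eqref{eq:code}.
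\end{proof}

Let $\cU$ be an ultrafilter on a set $I$, and let $\mathsf C_i\subset\mathsf C$, $i\in I$, be subspaces. The ultrapower $(\F_5^Y)^\cU$ is a module over the ring $\F_5^Y$, and $G(Y)$ acts on it. Let $V_*$ be the submodule generated by the $l$ coordinates of all families $(\gamma_i)\in\prod_i\mathsf C_i$. Put $V_\infty=\sum_{g\in G(Y)}gV_*$.

\begin{proposition}\label{prop:spread}
Let $V_\infty\rtimes G(Y)$ act on a Hilbert space. If $G(Y)$ has a fixed point and $V_*$ has bounded orbits, then $V_\infty$ has bounded orbits.
\end{proposition}
\begin{proof}
Let $\zeta$ be fixed by $G(Y)$. For a subgroup $V\le V_\infty$, let $\Omega(V)$ be the open set of characters of the discrete group $V_\infty$ that are nontrivial on $V$. For finite $V$, place the origin in $\Fix V$, complexify, and give each nontrivial character of $V$ the squared norm of the corresponding component of $\zeta$. These masses are independent of the origin and compatible with inclusions of subgroups. They define a $G(Y)$-invariant Radon measure $\mu$ on the locally compact space $\Omega(V_\infty)$, with
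\[
\mu(\Omega(V))=\dist(\zeta,\Fix V)^2\qquad\text{for finite }V.
\]
By inner regularity and the hypothesis, $\Omega=\Omega(V_*)$ has finite measure.

We claim that
\begin{equation}\label{eq:half}
T^n1_\Omega\ge\tfrac12\,1_\Omega\qquad\text{in }L^2(\mu).
\end{equation}
In the definition of $T$, replace each $H_{\cM_j}$ by a finite subgroup containing $s_j$. The resulting operators $T'$ converge strongly to $T$, so it is enough to prove \eqref{eq:half} for them. The operator $(T')^n$ is the average of a finite list $g_1,\dots,g_m\in G(Y)$, and for each $y$ the points $g_k^{-1}y$ have distribution $K(y,\cdot)$. Let $J\subset\{1,\dots,m\}$ have more than $m/2$ elements. By Lemma~\ref{lem:code}(ii), there are $l\times l$ matrices $\Lambda_k(y)$ over $\F_5$ such that
\[
\gamma(y)=\sum_{k\in J}\Lambda_k(y)\,\gamma(g_k^{-1}y)\qquad\text{for all }\gamma\in\mathsf C,\ y\in Y.
\]
Each $g_kV_*$ is a submodule, so $V_*\subset\sum_{k\in J}g_kV_*$. A character in $\Omega$ is therefore nontrivial on at least half of the groups $g_kV_*$. This proves \eqref{eq:half}.

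Let $\phi$ be the projection of $1_\Omega$ onto the invariant vectors, and put $Z=\{\phi\ge1/8\}$. Then $1_Z$ is invariant and $\mu(Z)\le64\mu(\Omega)$. Put $\Omega'=\Omega\setminus Z$. Multiplication by $1-1_Z$ commutes with $G(Y)$. Hence \eqref{eq:half} holds for $\Omega'$ as well, and the invariant part of $1_{\Omega'}$ is $(1-1_Z)\phi\le1/8$. Corollary~\ref{cor:gap} gives
\[
\tfrac12\mu(\Omega')\le\langle T^n1_{\Omega'},1_{\Omega'}\rangle\le\bigl(\tfrac18+\tfrac14\bigr)\mu(\Omega').
\]
So $\mu(\Omega')=0$, and every translate of $\Omega$ lies in $Z$ up to a null set. For a finite $V\le V_\infty$, the set $\Omega(V)$ is covered by finitely many such translates. Thus $\dist(\zeta,\Fix V)^2\le64\mu(\Omega)$, independently of $V$.
\end{proof}

\subsection{Construction of the Kazhdan group}
By Lemma~\ref{lem:cells}, a given finite subset of $G(X)$ lies in $\langle S,F(\cA)\rangle$ for some finite algebra $\cA\supset\cA_0$. Let $I$ be the directed set of pairs $i=(\cA_i,t_i)$, where $\cA_i\supset\cA$ is a finite algebra on $Y$ and $t_i\in\mathbb N$. Let $\cU$ be a cofinal ultrafilter on $I$.

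For each $i$, choose a finite subspace $\mathsf C_i\subset\mathsf C$ whose first coordinates include all $\cA_i$-measurable functions. Let $V_i\subset\F_5^Y$ be the span of all coordinates of its elements. Put $V_i^t=\sum_wwV_i$, where $w$ runs over the words of length at most $t$ in the $s_j$, and let $\cC_i^t$ be the finite algebra of sets generated by $V_i^t$. The finitely generated groups
\[
\Gamma_i=\langle S,F(\cC_i^{t_i})\rangle\le G(X)
\]
all contain the given subset. We show that one of them has property (T).

Suppose not, and choose for each $i$ an action of $\Gamma_i$ without almost fixed points. Put $\Sigma_i=S\cup F(\cC_i^0)$. The group $\langle\Sigma_i\rangle$ contains $\el_{12}(V_i^t)$ for all $t$, so it contains $F^+(\cC_i^t)$ by Lemma~\ref{lem:ring}. If $\Sigma_i$ had almost fixed points, then so would $\Gamma_i$, by Lemma~\ref{lem:parity}. After rescaling, we may thus assume that
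\begin{equation}\label{eq:normal}
\inf_\xi|\Sigma_i|_\xi=1 .
\end{equation}
Choose $\xi_i$ with $|\Sigma_i|_{\xi_i}\le2$.

Form the ultraproduct of the Hilbert spaces with base points $\xi_i$. The families $(g_i)\in\prod_\cU\Gamma_i$ with $\lim_\cU\|g_i\xi_i-\xi_i\|<\infty$ form a group which acts on it. Each element of $F(2^Y)$ lies in $\Sigma_i$ for almost all $i$. So $G(X)$ acts by constant families, and it has a fixed point by Lemma~\ref{lem:cells}. If $(f_i)\in V_*$, then $f_i$ is $\cC_i^0$-measurable for almost all $i$. So $\el_{12}(V_*)$ acts with bounded orbits. Proposition~\ref{prop:spread}, applied through $\el_{12}$ and $g\mapsto\hat g$, shows that $\el_{12}(V_\infty)$ has bounded orbits.

For each $t$ we have $\prod_\cU V_i^t\subset V_\infty$. Hence $\lim_\cU|\el_{12}(V_i^t)|_{\xi_i}$ is bounded independently of $t$. By Lemma~\ref{lem:ring}, there is a constant $C\ge2$ such that, for each $t$,
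\[
|F^+(\cC_i^t)|_{\xi_i}\le C\qquad\text{for almost all }i.
\]
Let $t_i'$ be the largest $t\le t_i$ for which this inequality holds at $i$. Then $\lim_\cU t_i'=\infty$. Lemma~\ref{lem:parity} provides points $\xi_i'$ with $|S\cup F(\cC_i^{t_i'})|_{\xi_i'}\le C$.

Let $\cB$ consist of the sets $U\subset Y\times I$ for which there is $t$ such that the fiber $U_i$ belongs to $\cC_i^t$ for almost all $i$. This is an admissible algebra. The group $\langle S,F(\cB)\rangle$ acts on the ultraproduct with the new base points $\xi_i'$, and $F(\cB)$ moves the base point by at most $C$. By Lemma~\ref{lem:cells}, there is a fixed point $(\eta_i)$. By \eqref{eq:normal}, there are $g_i\in\Sigma_i$ with $\|g_i\eta_i-\eta_i\|\ge1$. But $(g_i)$ agrees for almost all $i$ with an element of $S\cup F(\cB)$. This contradiction proves $(\ref{c:coh})\Rightarrow(\ref{c:loc})$.

\subsection{The remaining implications}
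Assume (\ref{c:loc}). Partition the edges of $X$ into finitely many matchings, and take a Kazhdan subgroup $\Gamma\le G(X)$ containing their involutions. It is finitely generated, so it induces $X$. This is (\ref{c:ind}), which implies (\ref{c:coh}) by Proposition~\ref{prop:moss}.

Now let $X=\bigsqcup_mX^{(m)}$ have finite components. List the vertices of each component as $x_1,x_2,\dots$ with $d(x_a,x_{a+1})\le3$. For this, traverse a spanning tree depth first, recording vertices of even depth at the first visit and the others at the last. The involutions
\[
(x_1\ x_2),\qquad(x_1\ x_2)(x_3\ x_4)\cdots,\qquad(x_2\ x_3)(x_4\ x_5)\cdots
\]
generate $\Sym(X^{(m)})$, and as $m$ varies they define three elements of $G(X)$. If (\ref{c:loc}) holds, we may include them in $\Gamma$. Then the groups $\Sym(X^{(m)})$ are marked quotients of $\Gamma$, and so are their limits. This gives (\ref{c:bdy}).

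Conversely, assume (\ref{c:bdy}). The closure of $\{G^{(m)}\}_m$ consists of Kazhdan groups. By Lemma 4.2 in \cite{MOSS}, there are finitely many $k$-marked Kazhdan groups such that each $G^{(m)}$ is a marked quotient of one of them. Let their direct product act on each $X^{(m)}$ through one such factor. This action induces $X$, which gives (\ref{c:ind}) and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Geometric property (T)}\label{sec:geom}

\subsection{Vertex-transitive graphs}
Let $G^{(m)}\le\Aut(X^{(m)})$ be transitive, and let $O$ be the limit graph of a sequence $x_n\in X^{(m_n)}$ along $\omega$. The sequences $g_n\in G^{(m_n)}$ with $d(x_n,g_nx_n)$ bounded define a transitive group of automorphisms of $O$. Its closure $G_O$ in $\Aut(O)$ is a compactly generated locally compact group, which we call a \emph{limit group}.

Up to any fixed distance, a $G_O$-invariant kernel $\psi$ on $O$ transfers to invariant kernels on $X^{(m_n)}$ for almost all $n$, by the rule $\psi_n(gx_n,gy_n)=\psi(o,(y_n))$. So we can define, for $a\in\Cu[X]$,
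\[
\langle a,\psi\rangle=\lim_\omega\frac1{|X^{(m_n)}|}\sum_{x,y\in X^{(m_n)}}a(x,y)\psi_n(x,y).
\]
This functional is positive if $\psi$ is positive definite. The proof below combines averaging, as in \cite{MOSS}, with sums of squares, as in \cite{Ozawa}.

\begin{proof}[Proof of Theorem~\ref{thm:geom}\textup{(a)}]
Cohomological property (T) implies geometric property (T) by Proposition~\ref{prop:moss}.

Assume geometric property (T), and put $P=1-\Delta/2D$. For some $\rho<1$, the element $a=\rho\Delta-P\Delta P$ is positive in every representation. Let $G_O$ act continuously on a Hilbert space $\cH$. Vertex stabilizers are compact, so there is an equivariant map $f\colon O\to\cH$. Put
\[
\psi(x,y)=\|f(x)-f(y)\|^2,\qquad\cE(f)=\frac12\sum_{y\sim o}\psi(o,y).
\]
By Schoenberg's theorem, $\langle a,e^{-t\psi}\rangle\ge0$ for $t\ge0$, with equality at $t=0$. Differentiating gives $0\le-\frac12\langle a,\psi\rangle=\rho\,\cE(f)-\cE(Pf)$. Hence $\cE(P^kf)$ decays geometrically, and $P^kf$ converges to a constant equivariant map. Its value is a fixed point, so $G_O$ has property (T).

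Next assume that all limit groups have property (T). We claim that there is $r$ such that, on every $X^{(m)}$,
\begin{equation}\label{eq:sos}
\Delta^2-\Delta/r=\sum_xM_x ,
\end{equation}
where $M_x$ is a real positive semidefinite matrix with zero row sums, supported on $B(x,r)$. Such sums form a closed convex cone. If the claim fails, then for each $r\ge2$ separation gives a symmetric kernel $\psi_r$ on some $X^{(m_r)}$ which vanishes on the diagonal, is conditionally negative definite on every $r$-ball, and satisfies
\[
\sum_{x,y}(\Delta^2-\Delta/r)(x,y)\,\psi_r(x,y)>0.
\]
Average it over $G^{(m_r)}$. Since $\sqrt{\psi_r}$ satisfies the triangle inequality on $r$-balls, it does not vanish on all edges, and we can normalize it by $\sum_{y\sim x}\psi_r(x,y)=2$. Then the $\psi_r$ converge to an invariant conditionally negative definite kernel on a limit graph $O$. This kernel comes from an equivariant map $f$ for a continuous action of $G_O$, with $\cE(f)=1$ and $\|\Delta f(o)\|^2\le\lim_r1/r=0$. Take a fixed point of $G_O$ as the origin. Then $\|f\|$ is constant, and $f(o)$ is the mean of the values at the neighbors of $o$. Strict convexity forces $\cE(f)=0$, and this contradiction proves the claim.

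By averaging, we may assume that $M_{gx}=gM_xg^{-1}$ in \eqref{eq:sos}. Then the trace of $M_x$ is a diagonal entry of $\Delta^2-\Delta/r$, so the $M_x$ are uniformly bounded. Using the rows of the matrices $M_x^{1/2}$, we obtain finitely many real $a_i\in\cL$ with $\Delta^2-\Delta/r=\sum_ia_i^*a_i$.

Let $\theta\colon\cL\to\cH$ be a module map. The formula
\[
\mu\bigl(\{(g^{-1}x,h^{-1}x):x\in U\}\bigr)=\|\theta(1_U(g-h))\|^2\qquad(g,h\in W(X),\ U\subset X)
\]
defines a finitely additive measure on the subsets of $X\times X$ on which $d$ is bounded. Indeed, two parametrizations of a set differ by a partial translation, and disjoint sets $U$ give orthogonal vectors. For real $a\in\cL$ we have $\|\theta(a)\|^2=-\frac12\int a^*a\,d\mu$. To check this, write $a=\sum_wf_ww$ with $\sum_wf_w=0$, approximate the $f_w$ by simple functions, and polarize on each set where they are constant. It follows that
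\[
\|\theta(\Delta)\|^2\ge\cE(\theta)/r,\qquad\text{where }\cE(\theta)=\frac12\sum_j\|\theta(1-s_j)\|^2
\]
and the $s_j$ come from a partition of the edges of $X$ into matchings. Put $v=\theta(\Delta)$, $\epsilon=1/2D$ and $\theta'(a)=\theta(a)-\epsilon av$. Then
\[
\cE(\theta')=\cE(\theta)-2\epsilon\|v\|^2+\epsilon^2\langle\Delta v,v\rangle\le\cE(\theta)-\epsilon\|v\|^2\le(1-\epsilon/r)\,\cE(\theta).
\]
When this step is iterated, the energies and the corrections $\epsilon v$ decay geometrically. The sum $v_\infty$ of the corrections satisfies $\theta(a)=av_\infty$ for $a=1-s_j$, and hence for all $a\in\cL$. So $X$ has cohomological property (T).
\end{proof}

\subsection{One extra edge}
That geometric property (T) survives in the next example is an instance of the stability found by Winkel \cite{Winkel}; see also \cite{AD}. We include a direct argument.

\begin{proof}[Proof of Theorem~\ref{thm:geom}\textup{(b)}]
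Let $Z=\bigsqcup_m\Cay(\mathrm{SL}_3(\mathbb Z/2^m\mathbb Z))$, with the elementary matrices as generators. It has geometric property (T) by Proposition~\ref{prop:moss}. Choose vertices $x_m,y_m$ at maximal distance in the $m$-th component, and let $X$ be obtained by adding the edges $\{x_m,y_m\}$. Then $\Cu[Z]\subset\Cu[X]$ and $\Delta_X=\Delta_Z+(1-\tau)$, where $\tau$ is the involution of the new edges.

Consider a representation of $\Cu[X]$ and a vector $v\in\ker\Delta_Z$. This vector is fixed by $W(Z)$. Given $k$, the set $A=\{x_m,y_m:m\ge m_0\}$ has $k$ disjoint translates under $W(Z)$ if $m_0$ is large. So $\|1_Av\|^2\le\|v\|^2/k$. The part of $\tau$ supported outside $A$ belongs to $W(Z)$, whence $\|\tau v-v\|\le2\|1_Av\|$. It follows that $\tau v=v$. Thus $\ker\Delta_X=\ker\Delta_Z$ and $\Delta_X\ge\Delta_Z$, and $X$ has geometric property (T).

The limit graph of $X$ along $(x_m)$ consists of two copies of $\Cay(\mathrm{SL}_3(\mathbb Z))$ joined by one edge. The indicator function of one copy violates the conclusion of Lemma~\ref{lem:dirichlet}. Hence $X$ does not have cohomological property (T).
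\end{proof}

\end{document}
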